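\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BM}{BM}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}

\title{Extremal Cocycles and Minimal Balanced Triangulations of Sphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng proved that a smallest balanced triangulation of an $\Sp^{d-2}$-bundle over $\Sp^1$ has $3d$ or $3d+2$ vertices, depending on orientability and on the parity of $d$, and that the $3d$-vertex triangulation is unique. We give a short proof, which applies the pigeonhole principle to a $1$-cocycle of least maximum norm. It shows that the Klee--Novik complex $\BM_d$ is the only balanced homology $(d-1)$-manifold over $\Q$ with $\beta_1\neq 0$ and at most $3d+1$ vertices. No lower bound theorem and no assumption on $\beta_2$ are needed, and the argument applies equally to pseudomanifolds.
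\end{abstract}

\section{Introduction}

How small can a triangulation of an $\Sp^{d-2}$-bundle over $\Sp^1$, $d\geq 3$, be if its graph is required to be $d$-colorable? Without the coloring requirement, one of the two bundles needs $2d+1$ vertices and the other needs $2d+2$, by work of K\"uhnel \cite{K}, Bagchi and Datta \cite{BD}, and Chestnut, Sapir and Swartz \cite{CSS}. In the colored, or balanced, setting, Klee and Novik \cite{KN} triangulated one of the bundles by a complex $\BM_d$ with $3d$ vertices, and both bundles with $3d+2$ vertices. Zheng \cite{Z} confirmed their conjecture that these constructions are optimal. She showed that $\BM_d$ is the only balanced $3d$-vertex homology $(d-1)$-manifold over $\Q$ with $\beta_1\neq0$ and $\beta_2=0$, and that $3d+1$ vertices are impossible.

The proof in \cite{Z} goes through face numbers. It uses the balanced lower bound theorems for manifolds and for Buchsbaum* complexes, covering spaces, Alexander duality, and the characterization of $\BM_d$ by its face numbers in \cite{KN}. A later theorem of Juhnke-Kubitzke, Murai, Novik and Sawaske \cite[Theorem 1.4]{JMNS} offers a second route to uniqueness for $d\geq5$, with no condition on $\beta_2$: a $3d$-vertex example attains equality in their lower bound, and so lies in the balanced Walkup class. That theorem rests on the theory of Stanley--Reisner rings and their canonical modules.

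Here we read the complex directly off a cocycle. In a nonzero class of $H^1(\Delta;\R)$ we take a representative whose largest value is as small as possible. Since two $2$-element subsets of a $3$-element color class must meet, the edges attaining this value spread through the complex. This labels the vertices by $\Z/3\Z$, and both the uniqueness and the non-existence follow from the labeling. The only result about balanced complexes that we quote is the existence of the Klee--Novik examples.

Our normalization of the cocycle is a weak form of the max-balancing of weighted digraphs due to Schneider and Schneider \cite{SS}. The idea of spreading an extremal slope to all vertices has a counterpart in discrete curvature, for instance in the Betti number estimates of Hehl and M\"unch \cite{HM}. No results from these two papers are used.

Section 2 fixes terminology and records two elementary facts. Section 3 constructs the labeling and proves uniqueness (Theorem \ref{thm:3d}). Section 4 excludes $3d+1$ vertices (Theorem \ref{thm:3d+1}) and deduces the minimum vertex numbers (Theorem \ref{thm:main}).

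\section{Preliminaries}

Throughout, $\Delta$ is a finite simplicial complex of dimension $d-1\geq2$ with vertex set $V$, and $f_i$ is the number of its $i$-dimensional faces. We write $\beta_1=\dim H_1(\Delta;\Q)$. The complex is \emph{balanced} if it has a coloring $\kappa:V\to[d]=\{1,\dots,d\}$ under which adjacent vertices get different colors. We put $V_c=\kappa^{-1}(c)$. A vertex $x$ \emph{extends} a face $\sigma$ if $x\notin\sigma$ and $\sigma\cup\{x\}\in\Delta$.

We call $\Delta$ a \emph{weak pseudomanifold} if every facet has $d$ vertices and every \emph{ridge}, that is, every face with $d-1$ vertices, lies in exactly two facets. We call $\Delta$ a \emph{homology manifold} over a field if the link of each nonempty face $\sigma$ has the homology of $\Sp^{d-1-|\sigma|}$ over that field. Triangulations of closed manifolds are homology manifolds, and homology manifolds are weak pseudomanifolds with connected vertex links.

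\begin{lemma}\label{lem:two}
Let $\sigma$ be a face of a balanced weak pseudomanifold, and let $c$ be a color that does not occur in $\sigma$. Then at least two vertices of $V_c$ extend $\sigma$.
\end{lemma}

\begin{proof}
Take a facet containing $\sigma$ and remove its vertex of color $c$. The resulting ridge contains $\sigma$ and is extended by two vertices, both necessarily of color $c$.
\end{proof}

The next lemma is the suspension argument used in \cite{Z}.

\begin{lemma}\label{lem:three}
Let $\Delta$ be a balanced weak pseudomanifold with connected vertex links and $\beta_1\neq0$. Then $|V_c|\geq3$ for every color $c$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:two}, $V_c$ consists of two vertices, each of which extends every face that avoids the color $c$. Then $\Delta$ is the suspension of a vertex link. As the link is connected, $\beta_1=0$.
\end{proof}

A \emph{cocycle} is a function $\omega$ on ordered pairs of adjacent vertices such that $\omega(v,u)=-\omega(u,v)$ and
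\[
\omega(u,v)+\omega(v,w)=\omega(u,w)\qquad\text{for every triangle }\{u,v,w\}\in\Delta .
\]
It is the \emph{coboundary} of a function $g$ on the vertices if $\omega(u,v)=g(v)-g(u)$ on all edges. The condition $\beta_1\neq0$ says that some real cocycle is not a coboundary.

\section{The Case of $3d$ Vertices}

We first describe the complex to be characterized. The vertex set of $\BM_d$ is $[d]\times\Z/3\Z$, where $(c,i)$ has \emph{color} $c$ and \emph{label} $i$. Its facets are the sets that have one vertex of each color and use \emph{exactly two} labels. In other words, each pair of labels spans the boundary of a $d$-dimensional cross-polytope, and $\BM_d$ is the union of these three spheres with the three shared facets removed. This is the complex of Klee and Novik. We quote their existence result, which is needed only in Theorem \ref{thm:main}.

\begin{lemma}[{\cite[Section 6]{KN}}]\label{lem:KN}
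Let $d\geq3$. The complex $\BM_d$ triangulates $\Sp^{d-2}\times\Sp^1$ for odd $d$, and the non-orientable $\Sp^{d-2}$-bundle over $\Sp^1$ for even $d$. Each of the two bundles has a balanced triangulation with $3d+2$ vertices.
\end{lemma}

So that they can be used again in Section 4, the remaining lemmas allow one extra vertex. Their standing hypothesis is the following.
\begin{itemize}
\item[$(*)$] $\Delta$ is a balanced weak pseudomanifold with connected vertex links, $\beta_1\neq0$, and $f_0\leq 3d+1$.
\end{itemize}
Call a color $c$ \emph{small} if $|V_c|=3$. By Lemma \ref{lem:three}, either $f_0=3d$ and all colors are small, or $f_0=3d+1$ and all are small except one, which has four vertices.

Surfaces were already treated in \cite[Propositions 6.9 and 6.10]{KN}. We include a proof for completeness.

\begin{lemma}\label{lem:surface}
If $d=3$, then $\Delta\cong\BM_3$.
\end{lemma}

\begin{proof}
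Here $\Delta$ is a closed surface. It is connected, since each component has at least six vertices by Lemma \ref{lem:two}. Thus $\beta_1\neq0$ gives $\chi(\Delta)\leq0$. If $e$ is the number of edges between any two given color classes, then $f_2=2e$ and $f_1=3e$, so $\chi(\Delta)=f_0-e$. Taking two small colors, we get $9\leq f_0\leq e\leq 9$.

Hence $f_0=9$, and any two vertices of different colors form an edge, which is extended by all but one vertex of the third color. So the non-faces in $V_1\times V_2\times V_3$ form a Latin square of order $3$. There is only one such square up to permuting rows, columns and symbols. We may therefore label each $V_c$ by $\Z/3\Z$ so that the non-faces are the triples with label sum $0$. These are the triples that use one or three labels.
\end{proof}

\emph{In the next four lemmas $d\geq4$, so there are at least three small colors.} Given a real cocycle $\omega$, we draw an \emph{arrow} $u\to v$ whenever $\omega(u,v)=1$. A vertex is \emph{active} if it is an endpoint of an arrow.

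\begin{lemma}\label{lem:cocycle}
There is a real cocycle $\omega$ with $\max|\omega|=1$ such that every active vertex has both an incoming and an outgoing arrow.
\end{lemma}

\begin{proof}
A nonzero real cohomology class is a finite-dimensional affine space of cocycles that does not contain $0$. So $\max|\omega|$ attains a positive minimum on it, which we scale to be $1$. Among the minimizers, choose $\omega$ with the fewest arrows.

Suppose that an active vertex $v$ has no incoming arrow. Then $-1<\omega(v,x)\leq1$ for all neighbors $x$ of $v$. Subtract a small $\varepsilon>0$ from all the values $\omega(v,x)$. This changes $\omega$ by a coboundary, makes $|\omega|<1$ on the edges at $v$, and affects no other edge, contradicting the choice of $\omega$. If $v$ has no outgoing arrow, add $\varepsilon$ instead.
\end{proof}

Fix such an $\omega$. The cocycle $-\omega$ has the same properties, so any statement below remains true with all arrows reversed.

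\begin{lemma}\label{lem:detour}
Let $u\to v\to w$.
\begin{enumerate}
\item The set $\{u,v,w\}$ is not a face.
\item If $x$ extends both $\{u,v\}$ and $\{v,w\}$, then $\omega(v,x)=0$ and $u\to x\to w$.
\item Such an $x$ exists in every small color that does not occur among $u,v,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\{u,v,w\}$ were a face, then $\omega(u,w)=2$. In part 2, both $\omega(u,x)=1+\omega(v,x)$ and $\omega(x,w)=1-\omega(v,x)$ are at most $1$, so both equal $1$. Part 3 follows from Lemma \ref{lem:two}, because two $2$-element subsets of a $3$-element set intersect.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:spread}
Let $v$ be active and let $c\neq\kappa(v)$ be a small color. Then the three vertices $x\in V_c$ are active and adjacent to $v$, and the three values $\omega(v,x)$ are $-1$, $0$ and $1$.
\end{lemma}

\begin{proof}
Call an active vertex $v$ \emph{deficient} if it sends no arrow into $V_c$ for some small color $c\neq\kappa(v)$. We first show that no vertex is deficient.

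Suppose that $v$ is deficient, as witnessed by $c$, and let $v\to w$, so that $\kappa(w)\neq c$. Every arrow $w\to z$ ends in $V_c$, since otherwise Lemma \ref{lem:detour}, applied to $v\to w\to z$, would give an arrow from $v$ into $V_c$. As some small color differs from both $c$ and $\kappa(w)$, the vertex $w$ is deficient too. Repeating this step, we obtain an infinite walk $w_1\to w_2\to\cdots$ in which all arrows leaving $w_i$ end in the color class of $w_{i+1}$. A vertex extending $\{w_i,w_{i+1}\}$ is not in that class, so Lemma \ref{lem:detour}(2) shows that
\begin{equation}\label{eq:walk}
\text{no vertex extends two consecutive edges of the walk.}
\end{equation}
By Lemma \ref{lem:detour}(3), any three consecutive vertices of the walk must then carry all the small colors. This is already a contradiction unless there are exactly three small colors, that is, unless $d=4$ and $f_0=13$.

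In that case $w_i$ and $w_{i+3}$ have the same small color. Two of the three vertices of this color extend $\{w_{i+1},w_{i+2}\}$, while $w_i$ and $w_{i+3}$ do not, by Lemma \ref{lem:detour}(1). Hence $w_i=w_{i+3}$ for all $i$, and the walk runs around a $3$-cycle. Each of the three edges of this cycle is extended by two vertices of the fourth color, and these six vertices are distinct by \eqref{eq:walk}. But the fourth color has only four vertices. So no vertex is deficient.

Now let $v$ and $c$ be as in the statement. We have shown that $v\to x^+$ for some $x^+\in V_c$. Reversing the arrows gives $x^-\to v$ for some $x^-\in V_c$. The same holds for a small color $c'\notin\{c,\kappa(v)\}$, so $u\to v\to w$ for some $u,w\in V_{c'}$. Lemma \ref{lem:detour} then gives an active $x^0\in V_c$ with $\omega(v,x^0)=0$. Thus $V_c=\{x^-,x^0,x^+\}$.
\end{proof}

Let $U$ be the set of vertices whose color is small.

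\begin{lemma}\label{lem:label}
There is a labeling $\ell:U\to\Z/3\Z$, bijective on each small color class, such that any $u,v\in U$ of different colors are adjacent and satisfy
\[
\omega(u,v)\in\{-1,0,1\},\qquad \omega(u,v)\equiv\ell(v)-\ell(u)\pmod 3 .
\]
\end{lemma}

\begin{proof}
There is an active vertex, so by Lemma \ref{lem:spread} some small color class consists of active vertices. A second application shows that all of $U$ is active. Lemma \ref{lem:spread} now gives the adjacency and the range of $\omega$.

Let $u,v\in U$ have different colors, and let $c$ be a third small color. By Lemma \ref{lem:spread}, the three integers
\[
\omega(u,v)+\omega(v,x)+\omega(x,u),\qquad x\in V_c,
\]
add up to $3\omega(u,v)$. Two of them vanish by Lemma \ref{lem:two}, so all three are divisible by $3$. Thus $\omega$ modulo $3$ is a cocycle on the join of the small color classes. A join of three or more nonempty discrete sets is simply connected, so this cocycle is the coboundary of some $\ell:U\to\Z/3\Z$. By Lemma \ref{lem:spread}, $\ell$ takes three values on each small color class.
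\end{proof}

We can now identify $\Delta$.

\begin{theorem}\label{thm:3d}
Let $\Delta$ be a balanced homology manifold of dimension $d-1\geq2$, or more generally a balanced weak pseudomanifold of this dimension with connected vertex links. If $\beta_1\neq0$ and $f_0=3d$, then $\Delta\cong\BM_d$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:surface} we may assume that $d\geq4$. All colors are small, so $(\kappa,\ell)$ identifies $V$ with $[d]\times\Z/3\Z$. No face uses all three labels, since vertices $u,v,w$ of a face with labels $0,1,2$ would satisfy $u\to v\to w$, contrary to Lemma \ref{lem:detour}(1).

By Lemma \ref{lem:two}, a face that uses two labels $i\neq j$ and avoids a color $c$ is therefore extended by both $(c,i)$ and $(c,j)$. Every facet of $\BM_d$ contains two vertices with different labels, and these form an edge of $\Delta$ by Lemma \ref{lem:label}. Adding the other vertices one at a time, we see that the facet belongs to $\Delta$. Hence $\BM_d\subseteq\Delta$. Any further facet of $\Delta$ would use a single label. This is impossible, because each of its ridges already lies in two facets of $\BM_d$.
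\end{proof}

\section{The Case of $3d+1$ Vertices}

As in \cite{Z}, the contradiction comes from counting facets at the four vertices of the exceptional color, but we need only count those that use a single label. Assume $(*)$ with $d\geq4$ and $|V_d|=4$, and keep $\omega$ and $\ell$ from Section 3. For $i\in\Z/3\Z$, the set $F_i=\ell^{-1}(i)$ has one vertex of each of the colors $1,\dots,d-1$.

\begin{lemma}\label{lem:top}
For each $y\in V_d$, at least two of the three sets $F_i\cup\{y\}$ are facets of $\Delta$.
\end{lemma}

\begin{proof}
All neighbors of $y$ lie in $U$. For a neighbor $x$, put $h(x)=\omega(y,x)$. Then
\begin{equation}\label{eq:height}
h(x)-h(v)=\omega(v,x)\qquad\text{for every triangle }\{y,v,x\}\in\Delta .
\end{equation}
Let $v$ be a neighbor at which $h$ is largest, and let $i=\ell(v)$. Consider a face $\sigma\supseteq\{y,v\}$ that avoids a color $c$. The vertex of $V_c$ with label $i+1$ does not extend $\sigma$, since by \eqref{eq:height} it would have $h$-value $h(v)+1$. By Lemma \ref{lem:two}, the vertices of $V_c$ with labels $i$ and $i-1$ both extend $\sigma$.

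Adding vertices of label $i$ to $\{y,v\}$ one at a time shows that $F_i\cup\{y\}$ is a facet, and $h=\max h$ on $F_i$ by \eqref{eq:height}. Adding instead one vertex of label $i-1$ shows that $h$ is not constant. Symmetrically, there is a facet $F_j\cup\{y\}$ with $h=\min h$ on $F_j$. Since $\min h<\max h$, we have $i\neq j$.
\end{proof}

\begin{theorem}\label{thm:3d+1}
Let $\Delta$ be a balanced homology manifold of dimension $d-1\geq2$, or more generally a balanced weak pseudomanifold of this dimension with connected vertex links. If $\beta_1\neq0$, then $f_0\neq3d+1$.
\end{theorem}

\begin{proof}
Suppose that $f_0=3d+1$. Then $d\geq4$ by Lemma \ref{lem:surface}, and we may assume that $|V_d|=4$. Lemma \ref{lem:top} gives at least eight facets of the form $F_i\cup\{y\}$. But each of the three sets $F_i$ has $d-1$ vertices, and so lies in at most two facets. This allows only six.
\end{proof}

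The minimum vertex numbers follow.

\begin{theorem}[Zheng \cite{Z}]\label{thm:main}
Let $M$ be an $\Sp^{d-2}$-bundle over $\Sp^1$, where $d\geq3$. If $M$ is orientable with $d$ odd, or non-orientable with $d$ even, then a smallest balanced triangulation of $M$ has $3d$ vertices and is isomorphic to $\BM_d$. In the other two cases a smallest balanced triangulation has $3d+2$ vertices. In no case is there one with $3d+1$ vertices.
\end{theorem}

\begin{proof}
The fiber is connected, so $\pi_1(M)$ surjects onto $\Z$ and $\beta_1\neq0$. By Lemma \ref{lem:three} and Theorems \ref{thm:3d} and \ref{thm:3d+1}, a balanced triangulation of $M$ with fewer than $3d+2$ vertices is isomorphic to $\BM_d$. Lemma \ref{lem:KN} says which bundle $\BM_d$ triangulates, and supplies a $(3d+2)$-vertex triangulation of the other.
\end{proof}

\begin{remark}
For $d\geq4$, Theorems \ref{thm:3d} and \ref{thm:3d+1} hold for all balanced weak pseudomanifolds. Indeed, connectivity of links was used only in Lemma \ref{lem:three}. A disconnected vertex link has at least $4(d-1)$ vertices by Lemma \ref{lem:two}, so its suspension has at least $4d-2>3d+1$. For $d=3$ the hypothesis is needed, as the suspension of two disjoint $4$-cycles has ten vertices and $\beta_1=1$.
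\end{remark}

\end{document}
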